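\documentclass[12pt,twoside]{article}
\usepackage{amsmath,amsfonts,amssymb,a4,enumerate,theorem}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}

\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\Ss}{{\mathbb{S}}}
\newcommand{\BB}{{\mathbb{B}}}
\newcommand{\nobf}{\noindent\bf}
\def\qed{\hfill$\blacksquare$\par\medskip}

\begin{document}
\title{Locally convex curves in the sphere \\ and their plane projections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Saldanha's theorems on the homotopy and cohomology
of spaces of locally convex curves in $\Ss^2$ with prescribed end frames,
including the full homotopy type:
$\Omega\Ss^3 \vee \Ss^0 \vee \Ss^4 \vee \cdots$,
$\Omega\Ss^3 \vee \Ss^2 \vee \Ss^6 \vee \cdots$ or $\Omega\Ss^3$.
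When two coordinates of a curve are fixed, local convexity is a linear
inequality for the third. The curves for which this inequality can be solved
with arbitrary boundary values account for $\Omega\Ss^3$.
Each sphere appears as a finite dimensional convex set with a segment removed.
\end{abstract}

\section{Introduction}

For a smooth curve $\gamma: [0,1] \to \Ss^2$, set
$D = \det(\gamma,\gamma',\gamma'')$.
The {\sl locally convex} curves are those with $D > 0$ everywhere.
We keep the notation of Saldanha's paper \cite{S0}.
The {\sl frame} $\Gamma(t) \in SO(3)$ of an immersion has as columns
the position, the unit tangent vector and their cross product.
Let $Y_Q$ be the space of immersions with $\Gamma(0) = I$ and $\Gamma(1) = Q$,
in the $C^\infty$ topology, and let $X_Q \subset Y_Q$ consist of
the locally convex ones.

Lifting $\Gamma$ to the double cover $\Ss^3$ of $SO(3)$ gives a path
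$\Phi(\gamma)$ from $1$ to one of the two points $\pm z$ above $Q$.
This splits $Y_Q$ into $Y_z$ and $Y_{-z}$; we write $L_z = X_Q \cap Y_z$.
Let $Z_z \simeq \Omega\Ss^3$ be the space of all paths from $1$ to $z$.
Smale's theorem (\cite{Smale}) says that $\Phi: Y_z \to Z_z$
is a homotopy equivalence.

A locally convex curve is {\sl convex} if it is simple
(its endpoints may coincide) and lies on the boundary of the
closed convex cone which it generates.
Let $X_{z,c}$ and $X_z$ be the sets of convex and nonconvex curves in $L_z$,
and let $A$ be the set of $z$ with $X_{z,c} \ne \emptyset$.
Finally, let $\nu$ be a locally convex circle of period $1$
with frame $I$ at time $0$.
For $N \ge 1$, the map $p^N: X_Q \to X_Q$,
$p^N(\gamma) = \nu^N \ast \gamma$, runs $N$ times around $\nu$
before following $\gamma$; the junction is smoothed as in section 2.
The radius of $\nu$ does not affect the homotopy class of $p^N$.

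\begin{theo}
\label{theo:main}
For every $z \in \Ss^3$ there is a homotopy equivalence
\[ Z_z \;\vee \bigvee_{k \ge 0,\; (-1)^k z \in A} \Ss^{2k}
\;\longrightarrow\; L_z. \]
Its restriction $j$ to $Z_z$ satisfies $\Phi j \simeq \mathrm{id}$ and
$j \Phi p^N \simeq p^N$ for all $N \ge 1$.
The sets $A$ and $-A$ are disjoint. If $z \in A$, the contractible
component contributed by $\Ss^0$ is $X_{z,c}$.
\end{theo}

The circle $\nu$ shows that $-1 \in A$. Thus, for closed curves,
$X_{-1,c}$ is contractible and
\[ X_1 \simeq \Omega\Ss^3 \vee \Ss^2 \vee \Ss^6 \vee \cdots, \qquad
X_{-1} \simeq \Omega\Ss^3 \vee \Ss^4 \vee \Ss^8 \vee \cdots. \]
In particular $\pi_2(X_1) = \ZZ^2$ and $\pi_2(X_{-1}) = \ZZ$.
Theorems 1 to 5 of \cite{S0} follow; we list them in their original order.

\begin{theo}
\label{theo:five}
Let $Q \in SO(3)$ and $z \in \Ss^3$.
\begin{enumerate}[(a)]
\item Every map into $Y_Q$ is homotopic to a map into $X_Q$.
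\item The space $X_z$ is connected and simply connected.
\item We have $p^1 \simeq p^3$. If $f: \Ss^n \to X_Q$ is nullhomotopic
in $Y_Q$ then $p^1 f$ is nullhomotopic in $X_Q$.
\item If $-z \in A$, there are maps $f: \Ss^2 \to X_z$ and $g: X_z \to \Ss^2$
with $gf \simeq \mathrm{id}$ and $g p^2$ nullhomotopic.
The kernel $G_{n,z}$ of $\pi_n(X_z) \to \pi_n(Y_z)$ splits as
$\pi_n(\Ss^2) \oplus (G_{n,z} \cap \ker g_\ast)$.
\item For $n \ge 1$, the dimension of $H^{2n}(X_z,\RR)$ is $2$
if $(-1)^n z \in A$ and $1$ otherwise.
\end{enumerate}
\end{theo}

The components of $X_I$ were found by Little (\cite{Little});
see \cite{SK} for other boundary conditions and \cite{ShapiroM}, \cite{Anisov}
for the convex component.
The arguments of \cite{S0}, continued in \cite{S12}, use Reidemeister moves
and special families of curves (stars, trefoils and flowers).
The homotopy type is also due to Saldanha (\cite{S3}, theorem 2).
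His proof constructs submanifolds of multiconvex curves and spheres
transversal to them, and treats the remaining curves through an analysis
of good and bad steps.
Goulart and Saldanha (\cite{GS}) later built a CW model, valid in all
dimensions, from a stratification by itineraries.

Our contribution is a proof which needs none of these constructions.
We forget the third coordinate of $\gamma$. Since $D$ is linear in that
coordinate, the ways of restoring it form a convex set,
and lemma \ref{lemma:key} tells us when this set is nonempty.
That lemma yields both a uniform way of adding loops (section 5)
and the spheres (section 6).

Several ingredients are borrowed.
The plan of isolating an open subset equivalent to $\Omega\Ss^3$
is that of \cite{S3}.
Spreading many loops along a curve is the construction of \cite{S0}, and
rotating a curve while inserting arcs at its ends is a form of the
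grafting of \cite{S12} and \cite{S3}, which goes back to Little.
Lemma \ref{lemma:reduce} is the Bruhat cell and chopping reduction of
Saldanha and B.~Shapiro (\cite{SaSha}).
For projections with monotone argument, lemma \ref{lemma:key} is the
convex hull argument familiar from convex integration (\cite{Gromov}).
Angle functions of amplitude $\pi$ also produce spheres in the work of
Saldanha and Z\"uhlke on plane curves of bounded curvature (\cite{SZ}).
We prove everything that we use about locally convex curves.
Smale's theorem enters only in theorem \ref{theo:five}.

\section{Convex choices and broken curves}

From now on locally convex curves may take values in $\RR^3$,
the frame being obtained from $\gamma,\gamma',\gamma''$ by Gram--Schmidt.
Multiplication by a positive function changes neither the frame nor the
sign of $D$, so this only multiplies $X_Q$ by a contractible factor.
Convexity refers to the radial projection on $\Ss^2$.
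Now $X_Q$ is an open subset of a Fr\'echet space.
Such sets, as well as $Z_z$, have the homotopy type of CW complexes
(\cite{Palais}, \cite{Milnor}), so that weak equivalences between them
are homotopy equivalences.

\begin{lemma}
\label{lemma:choice}
Let $q: S \to T$ be a continuous map from a subset of a topological
vector space to a metrizable space. Assume that $q$ has convex fibers and
admits a section near each point of $T$. Then $q$ has a global section, and
$q^{-1}(T') \to T'$ is a homotopy equivalence for every $T' \subset T$.
\end{lemma}

{\nobf Proof: }
Average local sections with a partition of unity, and contract each fiber
along straight lines to the resulting section.
\qed

Small errors in the values and first derivatives of a function at $0$ and $1$
can be removed by adding a small cubic polynomial, which depends linearly
on the errors. We call this a {\sl cubic correction}.

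A {\sl broken curve} $\gamma_1 \ast \cdots \ast \gamma_n$ is a succession of
locally convex arcs whose frames agree at the junctions.
In a continuous family of broken curves, each arc is the restriction of a
continuously varying locally convex curve to a continuously varying interval;
some of the intervals may shrink to points.

Any such family, over a metrizable parameter space, can be smoothed.
First normalize each curve by projecting it to $\Ss^2$ and parametrizing it
by $[0,1]$ with constant speed. The resulting curve $\gamma$ varies
continuously in $C^1$ and satisfies $|\gamma''| \le C$ and $D \ge 1/C$,
with $C$ locally uniform in the parameter.
Take a bump function $b \ge 0$ of integral $1$ supported in $(0,1)$, and let
$\gamma_\epsilon$ be the curve
\[ t \mapsto \int_0^1 \gamma\big((1-\epsilon)t + \epsilon u\big)\, b(u)\, du, \]
with a cubic correction restoring $\gamma$ and $\gamma'$ at the ends.
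Up to $O(\epsilon)$, the vector $\gamma_\epsilon''(t)$ is an average of values
of $\gamma''$ at points where $\gamma \times \gamma'$ is within $O(\epsilon)$
of $\gamma_\epsilon(t) \times \gamma_\epsilon'(t)$.
Hence $\gamma_\epsilon$ has $D \ge 1/C - O(\epsilon)$, and it suffices to take
for $\epsilon$ a small positive continuous function of the parameter.

As $\epsilon \to 0$ we have $\gamma_\epsilon \to \gamma$ in $C^1$, and in
$C^\infty$ away from the junctions. In particular a family of unbroken curves
is homotopic to its smoothing: let $\epsilon \to 0$ and undo the normalization.
We may therefore use broken curves in homotopies.

\section{Plane curves and their lifts}

Identify $\RR^3$ with $\CC \times \RR$ and write $\gamma = (c,h)$.
Let $v \wedge w = \mathrm{Im}(\bar v w)$ and $W = c \wedge c'$. Then
\begin{equation}
\label{eq:D}
D = D(c,h) = W h'' - W' h' + (c' \wedge c'')\, h.
\end{equation}
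A {\sl lift} of a plane curve $c$ is a smooth function $h$ with $D(c,h) > 0$.
If $c$ has a lift, {\sl a zero of $W$ at which $c \ne 0$ is simple}:
otherwise $c'$ and $c''$ would be parallel to $c$ there, and $D$ would vanish.

Where $W \ne 0$, set $m = (h'c - hc')/W$. We have
\begin{equation}
\label{eq:m}
m \wedge c = h, \qquad m \wedge c' = h', \qquad m' = \frac{D}{W^2}\, c,
\end{equation}
the last identity following by differentiation of the first two.
Thus the plane spanned by $\gamma$ and $\gamma'$ is the graph of
$v \mapsto m \wedge v$, and knowing the frame is the same as knowing
$c/|c|$, the sign of $W$ and $m$.
For given $c$, prescribing $m(t)$ amounts to prescribing $h(t)$ and $h'(t)$.

Assume that $c$ has a lift and that $W(0), W(1) \ne 0$. The set
\[ K(c) = \{ m(1) - m(0) \;|\; h \textrm{ is a lift of } c \} \subset \CC \]
is an open convex cone, being the image of one under a surjective linear map.
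We call $c$, and also $(c,h)$, {\sl flexible} if $0 \in K(c)$,
that is, if $K(c) = \CC$, and {\sl rigid} otherwise.
Adding $v \wedge c$ to $h$ preserves $D$ and adds $v$ to $m$.
Hence a lift with $m(0) = m_0$ and $m(1) = m_1$ exists if and only if
$m_1 - m_0 \in K(c)$.

\begin{lemma}
\label{lemma:key}
The curve $c$ is rigid if and only if, for some unit vector $w$,
\[ c \textrm{ never vanishes}, \qquad c \wedge w \ge 0, \qquad
c \wedge w = 0 \textrm{ wherever } W = 0. \eqno{(\ast)} \]
If $(\ast)$ holds and $W$ has a zero then
$K(c) = \{ v \;|\; v \wedge w > 0 \}$.
\end{lemma}

{\nobf Proof: }
We first exhibit two kinds of vectors $v$ with $K(c) + v \subset K(c)$.

(i) {\sl The vector $v = \int_0^1 \rho c$, for any smooth $\rho \ge 0$.}
Let $M(t) = \int_0^t \rho c$. Adding $M \wedge c$ to $h$ adds
$\rho W^2 \ge 0$ to $D$ and adds $M$ to $m$.

(ii) {\sl Any $v$ with $v \wedge c(t_0) = 0$, where $W(t_0) = 0$.}
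Let $u = v \wedge c$. Let $\chi$ be a step function rising smoothly from $0$
to $1$ in $[t_0 - \epsilon, t_0 + \epsilon]$, with $\chi' = O(\epsilon^{-1})$
and $\chi'' = O(\epsilon^{-2})$.
Adding $\chi u$ to $h$ adds $v$ to $m(1) - m(0)$ and, as $D(c,u) = 0$,
changes $D$ by
\[ \chi''\, W u + \chi'\, (2 W u' - W' u). \]
Both $u$ and $W$ vanish at $t_0$, and one of them vanishes to second order:
$W$ if $c(t_0) = 0$, and $u$ otherwise, since $v$ and $c'(t_0)$ are then
parallel to $c(t_0)$. The change in $D$ is therefore $O(\epsilon)$,
and $h + \chi u$ is a lift for small $\epsilon$.

If $c$ is rigid, $K(c)$ lies in a half plane $\{ v \wedge w > 0 \}$, so all
the vectors in (i) and (ii) satisfy $v \wedge w \ge 0$.
By (i), $c \wedge w \ge 0$. By (ii), at each zero of $W$ the vector $c$ is
nonzero and parallel to $w$. This is $(\ast)$.

Conversely, assume $(\ast)$ and let $u = c \wedge w$.
The zeros of $W$ are simple, and $u = u' = 0$ at each of them.
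So $m \wedge w = (h'u - hu')/W$ extends smoothly to $[0,1]$.
By (\ref{eq:m}) its derivative is $Du/W^2$, which is nonnegative and
not identically zero. Hence $K(c) \subset \{ v \wedge w > 0 \}$.
If $W$ has a zero then, by (ii), the cone $K(c)$ is invariant under
translation by $\RR w$, so it is the whole half plane.
\qed

By the lemma, flexibility is preserved when $c$ is rotated, reparametrized or
multiplied by a positive function, and a curve containing a flexible arc
is flexible. By cubic correction, the condition $0 \in K(c)$ is open in the
$C^2$ topology.

Consequently, if each curve in a family of broken curves has $W \ne 0$ at
its ends and contains a flexible unbroken arc, then the smoothed curves
are flexible. Indeed, a slightly shorter arc is still flexible and avoids
the junctions, so that smoothing moves it little in $C^2$.

\section{Convex curves and \\ the reduction to four final frames}

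The following facts about convex curves are well known.

\begin{lemma}
\label{lemma:convex}
Among locally convex curves with initial frame $I$, the convex ones form a
closed set. Its intersection with each $X_Q$ is open in $X_Q$ and
contains no curve $p^2(\gamma)$.
\end{lemma}

{\nobf Proof: }
Let $d = (\gamma_2,\gamma_3)$ be the projection of $\gamma$ along $e_1$.
No arc of $d$ lies in a line through the origin and, as in section 3,
zeros of $d \wedge d'$ at which $d \ne 0$ are simple.
We claim that the following are equivalent:
\begin{enumerate}[(a)]
\item $\gamma$ is convex;
\item $\gamma_3 > 0$ and $d \wedge d' > 0$ in $(0,1)$;
\item $d(s) \wedge d(t) \ge 0$ whenever $s \le t$.
\end{enumerate}

Assume (b). The argument of $d$ increases strictly within $(0,\pi)$,
so (c) holds and $\gamma$ is simple. The radial projection of $\gamma$ to
the plane $x_3 = 1$ is a graph with nonvanishing curvature,
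and lies on one side of each of its tangents. This gives (a).

Assume (a). Tangent planes support the cone, so
$\det(\gamma(s),\gamma'(s),\gamma(t)) \ge 0$ for all $s,t$.
In particular $\gamma_3 \ge 0$ and $d \wedge d' \ge 0$.
An interior zero $t$ of $d \wedge d'$ would be multiple, forcing
$\gamma(t) = a e_1$. The same inequality gives $a > 0$,
which is impossible for a simple curve.
An interior zero of $\gamma_3$ would be a zero of $\gamma_3'$,
hence of $d \wedge d'$. This gives (b).

Assume (c). Letting $s \to 0$ and $s \to t$ we get $\gamma_3 \ge 0$ and
$d \wedge d' \ge 0$. If $\gamma_3$ has an interior zero $t$, write
$d(t) = (a,0)$ and $d'(t) = (a',0)$.
Comparing $t$ with earlier and later times in (c) gives $a = 0$.
For $s < t$ the function $d(s) \wedge d(\cdot)$ then has a local minimum at $t$,
so $a' = 0$, contradicting $D(t) > 0$.
Thus $\gamma_3 > 0$ in $(0,1)$. Interior zeros of the nonnegative function
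$d \wedge d'$ would now be simple, so there are none. This gives (b).

Condition (c) is closed, and fails for curves which closely follow $\nu$ twice.
At $t = 0$ and $t = 1$, the two functions in (b) vanish to orders at most $2$
which, since $D > 0$, depend only on the frames there.
After division by the corresponding powers of $t$ and $1-t$, condition (b)
becomes positivity on $[0,1]$. It is therefore open in $X_Q$.
\qed

For $\sigma, \tau \in \{\pm 1\}$, the {\sl standard frame} $Q_{\sigma,\tau}$
is the one with first column $\sigma(1,0,\tau)/\sqrt2$ and third column
$(\tau,0,-1)/\sqrt2$. In the four standard frames, the entries $Q_{31}$ and
$Q_{13}$ take all four pairs of signs.
Here and in section 5 we use $\alpha(t) = 3t^2 - 2t^3$, which goes from
$0$ to $1$ with $\alpha'(0) = \alpha'(1) = 0$.

\begin{lemma}
\label{lemma:reduce}
If theorem \ref{theo:main} holds for all $z$ above standard frames
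then it holds for all $z$.
\end{lemma}

{\nobf Proof: }
Unipotent upper triangular matrices act on curves, preserving $D$, convexity
and the initial frame $I$; they act on frames by Gram--Schmidt.
If a frame has first column $a$ and third column $n$, with $a_3 n_1 \ne 0$, then
\[ \begin{pmatrix} 1 & n_2/n_1 & n_3/n_1 \\ 0 & 1 & -a_2/a_3 \\
0 & 0 & 1 \end{pmatrix} \]
takes it to the frame with first column $\mathrm{sign}(a_3)\, e_3$
and third column $\mathrm{sign}(n_1)\, e_1$.

Given $Q$, let $Q_\epsilon$ be the frame of $Q\nu$ at time $-\epsilon$.
Its first and third columns describe circles which are not great circles,
so $a_3 n_1 \ne 0$ for $\epsilon$ in some interval $(0,\epsilon_0)$.
There are therefore unipotent matrices $g_\epsilon$, continuous in
$\epsilon \in (0,\epsilon_0)$, taking $Q_\epsilon$ to a fixed
standard frame $Q'$. Set
\[ X^+ = \{ (\epsilon,\gamma) \;|\; 0 \le \epsilon < \epsilon_0, \;
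\gamma \in X_{Q_\epsilon} \}. \]
The part $\epsilon = 0$ is $X_Q$, and the $g_\epsilon$ identify the part
$\epsilon > 0$ with $(0,\epsilon_0) \times X_{Q'}$.
We can deform $X^+$ into either part while keeping that part inside itself.
For the first, prolong each curve along $Q\nu$ until time $0$.
For the second, use
\begin{equation}
\label{eq:push}
(\epsilon,\gamma) \mapsto \big(\epsilon + \eta, \;
t \mapsto Q_{\epsilon + \eta\alpha(t)}\, Q_\epsilon^{-1}\, \gamma(t) \big),
\end{equation}
with $\eta$ growing from $0$ to a small positive continuous function of
$(\epsilon,\gamma)$. For fixed $\epsilon > 0$ we thus have
homotopy equivalences
\[ X_Q \hookrightarrow X^+ \hookleftarrow X_{Q_\epsilon}
\xrightarrow{\; g_\epsilon \;} X_{Q'}. \]
Under $\Phi$ they correspond to the analogous equivalences between spaces of
paths of frames. They commute with $p^N$ up to homotopy,
because the unipotent group is connected.

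It remains to match the convex curves. By hypothesis, each component of
$X_{Q'}$ either consists of convex curves or meets the image of $p^2$.
In the first case, (\ref{eq:push}) exhibits the curves in the corresponding
component of $X_Q$ as limits of convex curves, so they are convex.
In the second case that component also meets the image of $p^2$ and,
by lemma \ref{lemma:convex}, contains no convex curve.
\qed

\section{The homotopy type of \\ the space of flexible curves}

In this section and the next, $Q = Q_{\sigma,\tau}$.
A locally convex curve $(c,h)$ belongs to $X_Q$ if and only if
\begin{equation}
\label{eq:ends}
\begin{aligned}
c(0) &\in (0,\infty), & W(0) &> 0, & m(0) &= 0, \\
\sigma c(1) &\in (0,\infty), & W(1) &< 0, & m(1) &= -\tau i.
\end{aligned}
\end{equation}
Let $U \subset X_Q$ be the open set of flexible curves and $U_z = U \cap L_z$.

Take $\nu$ close to the equator $x_3 = 0$. Then $W > 0$ along $\nu$ and
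$W < 0$ along $Q\nu$, and their projections go once around the origin,
in opposite directions. By lemma \ref{lemma:key}, $\nu$ is flexible.
In particular $p^N$ takes values in $U$.

\begin{lemma}
\label{lemma:rotate}
For every $N \ge 1$, the identity of $U$ is homotopic in $U$ to
$\gamma \mapsto \nu^N \ast \gamma \ast (Q\nu)^N$.
\end{lemma}

{\nobf Proof: }
For $s \in [0,2\pi N]$, let $a_s$ be the arc of $\nu$ which starts at time $0$
and along which the argument of the projection increases by $s$.
Let $b_s$ be the arc of $Q\nu$ which ends at time $0$ and along which
the argument decreases by $s$. For $(c,h) \in U$, consider
\[ a_s \ast (e^{is} c, h_s) \ast b_s. \]
At both junctions the arguments and the signs of $W$ agree.
So this is a broken curve exactly when $h_s$ is a lift of $e^{is}c$ with
certain prescribed values of $m(0)$ and $m(1)$.
Such lifts exist by flexibility. They form a convex set, and cubic correction
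extends any one of them to nearby $(c,s)$.
By lemma \ref{lemma:choice} we can choose $h_s$ continuously.
For $s = 0$ and $s = 2\pi N$ the function $h$ is itself such a lift, and we join
it to $h_s$ by a segment. The middle arc is flexible throughout.
\qed

\begin{prop}
\label{prop:U}
The map $\Phi: U_z \to Z_z$ is a homotopy equivalence.
\end{prop}

{\nobf Proof: }
For a smooth path $G: [0,1] \to SO(3)$ with $G(0) = I$, set
\[ F_N(G)(t) = G(\alpha(t))\, \nu(Nt). \]
For $l = 0,1,2$, the $l$-th derivative of this curve is
$N^l \big( G(\alpha(t))\, \nu^{(l)}(Nt) + O(1/N) \big)$,
uniformly for $G$ in a compact family.
Hence, for large $N$, the curve is locally convex and its frame is close to
$G(\alpha(t))$ times the frame of $\nu(Nt)$.
Its end frames are exactly $I$ and $G(1)$.
Its first turn is close to $\nu$ and is therefore flexible.

Any map $\Ss^n \to Z_z$ is homotopic to a family of smooth paths.
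Project them to $SO(3)$ and apply $F_N$, with $N$ large and even.
The frame of $\nu^N$ lifts to a closed, hence contractible, loop in $\Ss^3$.
We thus obtain a family in $U_z$ whose image under $\Phi$
is homotopic to the given map.

Now let $f: \Ss^n \to U_z$, $n \ge 0$, with $\Phi f$ nullhomotopic.
The frames $\Gamma$ of the curves $\gamma$ in this family extend to a family
of smooth paths $G$ from $I$ to $Q$, parametrized by $\BB^{n+1}$.
Put $\Gamma_s(t) = \Gamma(st)$ and take $N$ large enough for all the paths
$G$ and $\Gamma_s$, $s \in [0,1]$. The broken curves
\[ F_N(\Gamma_s) \ast \gamma|_{[s,1]} \ast (Q\nu)^N, \qquad s \in [0,1], \]
give a homotopy in $U$. For $s = 0$ we have
$\nu^N \ast \gamma \ast (Q\nu)^N$, a family homotopic to $f$ by
lemma \ref{lemma:rotate}. For $s = 1$ the family extends over $\BB^{n+1}$
as $F_N(G) \ast (Q\nu)^N$. So $f$ is nullhomotopic in $U_z$.

Since $Z_z$ is connected and simply connected, it follows that so is $U_z$,
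and that $\Phi$ induces isomorphisms of all homotopy groups.
\qed

\section{Rigid curves and the proof of theorem \ref{theo:main}}

For $k \ge 0$, let $C_k$ be the set of plane curves $c = r e^{i\theta}$ with
$r > 0$, $\theta(0) = \theta(1) = 0$ and
\[ \theta'(t) = \rho(t) \prod_{l=0}^{2k} (t_l - t), \qquad
\rho > 0, \quad 0 < t_0 < \cdots < t_{2k} < 1. \]
As $W = r^2\theta'$, this says that $W$ has exactly $2k+1$ zeros, all simple
and interior, and starts out positive.
The sets $V_k = \{ (c,h) \in X_Q \;|\; c \in C_k \}$ are open in $X_Q$
and pairwise disjoint.
The critical values $x_l = \theta(t_l)$ define a point $x(c)$ of the
open convex set
\[ B_k = \{ x \in \RR^{2k+1} \;|\;
0 < x_0 > x_1 < x_2 > \cdots < x_{2k} > 0 \}. \]
This set contains the ray
\[ \xi(\varphi) = (\varphi, \varphi - \pi, \varphi, \ldots,
\varphi - \pi, \varphi), \qquad \varphi > 0, \]
whose origin $\xi(0)$ lies on the boundary of $B_k$.

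\begin{lemma}
\label{lemma:rigid}
If $\sigma = -1$ then $X_Q = U$. If $\sigma = 1$, every rigid curve of $X_Q$
lies in some $V_k$. Every $c \in C_k$ has a lift, and is rigid if and only if
$x(c) = \xi(\varphi)$ with $0 < \varphi \le \pi$. In that case
$K(c) = \{ v \;|\; v \wedge e^{i\varphi} > 0 \}$.
\end{lemma}

{\nobf Proof: }
Let $c$ be rigid, with $c(0) \in (0,\infty)$ and $W(0) > 0 > W(1)$.
By $(\ast)$ we can write $c = r e^{i\theta}$ and $w = e^{i\varphi}$, with
$\theta(0) = 0$ and $\varphi - \pi \le \theta \le \varphi$.
The critical points of $\theta$ are nondegenerate and odd in number.
Again by $(\ast)$, the local maxima equal $\varphi$ and the local minima
equal $\varphi - \pi$.
From $\theta'(0) > 0 > \theta'(1)$ we get $0 < \varphi \le \pi$ and
$|\theta(1)| < \pi$. If $c(1)$ is real, it follows that $\theta(1) = 0$,
that $c \in C_k$ for some $k$ and that $x(c) = \xi(\varphi)$.

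Now let $c \in C_k$. By (\ref{eq:D}), $D(c,-W) = (W')^2 > 0$ at the zeros
of $W$. Adding a large multiple of $(\int_0^t c) \wedge c$ to $-W$
adds the same multiple of $W^2$ to $D$, and produces a lift.
If $x(c) = \xi(\varphi)$ with $0 < \varphi \le \pi$ then $(\ast)$ holds
for $w = e^{i\varphi}$, and lemma \ref{lemma:key} gives $K(c)$.
\qed

\begin{lemma}
\label{lemma:V}
Let $\sigma = 1$. Then $V_k \cap U$ is contractible. The set $V_k$ is
contractible if $\tau = -1$ and homotopy equivalent to $\Ss^{2k}$ if $\tau = 1$.
There is a point $z_0$ above $Q$ with $V_k \subset L_{(-1)^k z_0}$ for all $k$.
\end{lemma}

{\nobf Proof: }
Lemma \ref{lemma:choice} applies to the projection of $V_k$ onto its image in
$C_k$: the fibers are convex, and cubic correction gives local sections.
It also applies, in the coordinates $(r,\theta)$, to the map
$c \mapsto (t_0,\ldots,t_{2k}; x(c))$ from $C_k$ to the product of an open
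simplex and $B_k$. Here a local section is given by $r = 1$ and by taking for
$\rho$ a small constant plus one bump in each of the $2k+2$ intervals,
scaled to give the required variation of $\theta$.

By (\ref{eq:ends}), $c \in C_k$ comes from $V_k$ if and only if
$-\tau i \in K(c)$. Since $(-\tau i) \wedge e^{i\varphi} = \tau\cos\varphi$,
lemma \ref{lemma:rigid} gives
\[ V_k \cap U \simeq B_k \smallsetminus \xi\big((0,\pi]\big), \qquad
V_k \simeq \begin{cases}
B_k \smallsetminus \xi\big((0,\pi/2]\big), & \tau = -1, \\
B_k \smallsetminus \xi\big([\pi/2,\pi]\big), & \tau = 1.
\end{cases} \]
The first two of these three sets are star-shaped about $\xi(2\pi)$.
The third is an open convex subset of $\RR^{2k+1}$ with a compact segment
removed, and is therefore homotopy equivalent to $\Ss^{2k}$.

A curve in $V_k$ avoids the poles, so its frame is
$R_3(\theta) R_2(-\beta) R_1(\psi)$. Here $R_l$ is rotation about $e_l$,
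$\beta$ is the latitude, and $\psi$ is the angle from the eastward direction
to the tangent vector, with $\psi(0) = 0$.
The zeros of $\cos\psi$ are those of $W$. At each of them the curve is tangent
to a meridian and turns left, so $\psi' > 0$.
Thus $|\psi(1) - (2k+1)\pi| < \pi/2$.
Now $\theta(1) = 0$, while $Q$ determines $\beta(1)$ and
$\psi(1) \bmod 2\pi$. Hence the endpoint of $\Phi(\gamma)$ depends only on $k$,
and changes sign when $k$ increases by $1$.
\qed

{\nobf Proof of theorem \ref{theo:main}: }
By lemma \ref{lemma:reduce} we may assume that $z$ lies above
$Q = Q_{\sigma,\tau}$.
The space $L_z$ is the union of the connected open set $U_z$ and of the
disjoint open sets $V_k$ which it contains (none, if $\sigma = -1$).
Each of these meets $U_z$ in a contractible set.
A metrizable union of two open sets is homotopy equivalent to the double
mapping cylinder of the inclusions of their intersection
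(\cite{tD}, section 4.2). Therefore
\[ L_z \simeq U_z \vee \bigvee_{V_k \subset L_z} V_k. \]
By lemma \ref{lemma:V}, $L_z \simeq U_z$ unless $\sigma = \tau = 1$.
In that case we add one sphere $\Ss^{2k}$ for each $k$ with $(-1)^k z = z_0$.
Let $j: Z_z \to U_z$ be a homotopy inverse of $\Phi$
(proposition \ref{prop:U}). Since $p^N$ takes values in $U$,
we have $j \Phi p^N \simeq p^N$.

It remains to identify $A$. The component containing $U_z$ meets the image
of $p^2$, so by lemma \ref{lemma:convex} it contains no convex curve.
There is one more component, a contractible one, precisely when
$\sigma = \tau = 1$ and $z = z_0$.
Half a turn of a circle of radius $\pi/8$ is a convex curve in $X_{Q_{1,1}}$.
By lemma \ref{lemma:convex} again, the extra component is the set of
convex curves. So $z_0$, for $\sigma = \tau = 1$, is the only point of $A$
above a standard frame.
\qed

\section{Proof of theorem \ref{theo:five}}

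Since $\Phi j \simeq \mathrm{id}$ and $\Phi: Y_z \to Z_z$ is a homotopy
equivalence, the map $j\Phi: Y_z \to L_z \subset Y_z$ is homotopic to the
identity. This is (a).

The space $X_z$ is equivalent to the wedge in theorem \ref{theo:main} with
$\Ss^0$ omitted. The space $\Omega\Ss^3$ is connected and simply connected,
and its real cohomology has dimension $1$ in each even degree.
This gives (b) and (e).

Up to homotopy, $\Phi p^N$ is obtained from $\Phi$ by prefixing the frame
of $\nu^N$, whose class in $\pi_1(SO(3))$ depends only on the parity of $N$.
Hence $p^1 \simeq j\Phi p^1 \simeq j\Phi p^3 \simeq p^3$.
If $f$ is nullhomotopic in $Y_Q$ then $\Phi p^1 f$ is nullhomotopic,
and so is $p^1 f \simeq j \Phi p^1 f$. This is (c).

For (d), let $\iota \in \pi_2(X_z)$ be the class of the summand $\Ss^2$, and
let $g$ collapse all other summands. Then $gj$ is nullhomotopic, and hence
so is $gp^2 \simeq gj\Phi p^2$.
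Let $f$ represent $\iota - j_\ast \Phi_\ast \iota$.
Then $gf \simeq \mathrm{id}$ and $\Phi f$ is nullhomotopic.
Thus $f_\ast$ maps $\pi_n(\Ss^2)$ into $G_{n,z}$, with left inverse $g_\ast$.
\qed

In \cite{S0} the junction in $p^2$ is left unsmoothed and $gp^2$ is asked to be
constant. This is the same statement: whenever $p^2$ is represented by a
closed embedding, as it is in a space of curves allowing literal concatenation,
Borsuk's homotopy extension theorem deforms $g$ to a map which is
constant on the image of $p^2$.

\end{document}
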